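\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\baselineskip=15pt
\title[Elliptic genera of relative Hilbert schemes]{Elliptic genera of relative Hilbert schemes of curves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hodge numbers of the moduli spaces of stable pairs in an irreducible class on a $K3$ surface were found by Kawai and Yoshioka. We compute the elliptic genera of these spaces in terms of the Igusa cusp form and the theta divisor of genus $2$. The result follows from a formula in complex cobordism. For linear systems on arbitrary surfaces, we determine exactly which genera give the relative Hilbert schemes of points a finite BPS expansion. For the elliptic genus and a linear system of dimension $\delta$, the expansion stops at order $3\delta$, and the bound is sharp.
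\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation}
Let $L$ be an effective line bundle on a complex projective $K3$ surface $S$, with $L^2=2g-2$. Assume that all curves in $|L|$ are integral, and let $\mathcal C\to|L|$ be the universal curve. The relative Hilbert scheme of points
$$\mathsf P_{g,n}=\mathcal C^{[n+g-1]}$$
is nonsingular of dimension $2g-1+n$. It is the moduli space of stable pairs of class $L$ and Euler characteristic $n$, see \cite{KY,PT}. Kawai and Yoshioka \cite{KY} proved
\begin{equation}\label{ky}
\sum_{g,n}\mathsf e(\mathsf P_{g,n})\,w^np^{g}=\frac{w}{(1-w)^2}\prod_{k\geq1}\frac1{(1-p^k)^{20}(1-wp^k)^2(1-w^{-1}p^k)^2}\,,
\end{equation}
together with a refinement to Hodge polynomials. Each coefficient of $p^g$ is a Laurent polynomial in $w/(1-w)^2$. This finiteness extends to families of reduced curves on any surface. It defines the BPS numbers of \cite{PT} and underlies the proof of G\"ottsche's conjecture in \cite{KST}. G\"ottsche and Shende \cite{GS1,GS2} obtained refined curve counts by passing from the Euler characteristic to the $\chi_y$-genus.

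The next invariant in this sequence is the elliptic genus. For the Hilbert schemes $S^{[g]}$, it is given by the Igusa cusp form \cite{DMVV,BL}. We answer the two corresponding questions for relative Hilbert schemes:
\begin{itemize}
\item[(i)] What is the analogue of \eqref{ky} for the elliptic genus?
\item[(ii)] For which genera is the BPS expansion finite?
\end{itemize}
The stratification arguments of \cite{KY,PT} do not apply, because the elliptic genus is not additive over strata. We know of no earlier answer to either question beyond the $\chi_y$-genus.

\subsection{Genera}
Let $\varphi$ be a complex genus with values in a $\mathbb Q$-algebra $R$. It is specified by a series $f(x)=x+\ldots\in R[[x]]$:
$$\varphi(X)=\int_X\Phi(TX),\qquad \Phi(V)=\prod_i\frac{v_i}{f(v_i)}\,,$$
where the $v_i$ are the Chern roots of $V$. We write $\eta=f'/f$.

Our main example is the elliptic genus of Krichever and H\"ohn \cite{Kr,Ho},
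\begin{equation}\label{ell}
f(x)=e^{cx}\,\frac{\vartheta(x)\vartheta(z)}{\vartheta(x+z)},\qquad
\vartheta(x)=(e^{x/2}-e^{-x/2})\prod_{k\geq1}\frac{(1-q^ke^x)(1-q^ke^{-x})}{(1-q^k)^2}\,.
\end{equation}
Here $0<|q|<1$, $c\in\mathbb C$ and $\vartheta(z)\neq0$. When $c=0$, the usual two-variable elliptic genus of $X$ is $\vartheta(z)^{\dim X}\varphi(X)$.

\subsection{Stable pairs on $K3$ surfaces}
We work in $R((h))[[p]]$. A prime denotes $\partial/\partial h$, and a dot denotes $p\,\partial/\partial p$. Let
$$\mathsf H(p)=\sum_{g\geq0}\varphi(S^{[g]})\,p^g.$$

\begin{theorem}\label{t1}
Let $\varphi$ be any genus. There is a unique series
$$W(h)=f(h)\exp\Big(\sum_{j\geq1}m_j(p)\,\eta^{(2j-1)}(h)\Big),\qquad m_j\in p^jR[[p]],$$
for which
\begin{equation}\label{reg}
W(h)+\frac p{W(-h)}\ \in\ R[[h,p]].
\end{equation}
Set $\psi=\log W$. The ratio $U=-\ddot\psi/\psi''$ does not depend on $h$. Under the change of variables $w=W(h)$,
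$$\sum_{g,n}\varphi(\mathsf P_{g,n})\,w^np^g=\mathsf H(p)\cdot\frac{e^{\mathsf E}}{\psi'}\,,\qquad
\mathsf E=\int_0^p\big(\dot\psi^2-U\psi'^2\big)\frac{dp}p\,,$$
where the integral is taken at fixed $h$.
\end{theorem}

For the universal genus, Theorem \ref{t1} expresses all Chern numbers of $\mathsf P_{g,n}$ through those of the Hilbert schemes of $S$. For the elliptic genus, both $\mathsf H$ and $W$ have closed forms. Set $t=p/\vartheta(z)^2$, and let
$$\Theta(h,v)=\sum_{j\in\mathbb Z}(-1)^j\,t^{j(j-1)/2}\,v^j\,\vartheta(h+jz).$$
Up to an elementary factor, $\Theta$ is a theta function of genus $2$. The equation $\Theta(h,v)=0$ has a unique solution
$$v=\mathsf v(h)=\frac{\vartheta(h)}{\vartheta(h+z)}+O(t).$$
Write $\sum C(n,l)\,q^ne^{lz}$ for the two-variable elliptic genus of $S$, and $\Delta(q)=q\prod_{k\geq1}(1-q^k)^{24}$. By \cite{GN}, the Igusa cusp form is
$$\chi_{10}=t\,\vartheta(z)^2\Delta(q)\prod_{k\geq1,\ n\geq0,\ l\in\mathbb Z}(1-t^kq^ne^{lz})^{C(kn,l)}.$$

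\begin{theorem}\label{t2}
For the elliptic genus \eqref{ell}, we have $W(h)=e^{ch}\vartheta(z)\,\mathsf v(h)$. Thus, with $\psi=\log W$ and $w=W(h)$,
$$\sum_{g,n}\varphi(\mathsf P_{g,n})\,w^np^{g-1}=\frac{\Delta(q)}{\chi_{10}}\cdot\frac1{\psi'}\cdot\exp\int_0^p\Big(\dot\psi^2+\frac{\ddot\psi}{\psi''}\,\psi'^2\Big)\frac{dp}p\,.$$
\end{theorem}

\subsection{Finiteness of the BPS expansion}
Now let $S$ be any nonsingular projective surface, and let $L$ be a line bundle of arithmetic genus $g$. Let $\mathcal C\to\PP^\delta\subset|L|$ be a linear system. The schemes $\mathcal C^{[n]}$ are nonsingular if $L$ is $\delta$-very ample and $\PP^\delta$ is general \cite{KST,GS1}. In all other cases, we define $\varphi(\mathcal C^{[n]})$ virtually, by formula \eqref{taut} below.

Let
$$Q=\sum_{n\geq1}\varphi(\PP^{n-1})\,w^n.$$
The {\it BPS invariants} $N^i=N^i(S,L,\delta)\in R$ are defined by
$$\sum_{n\geq0}\varphi(\mathcal C^{[n]})\,w^{n+1-g}=\sum_{i\geq0}N^i\,Q^{i+1-g}.$$
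For the Euler characteristic and the $\chi_{-y}$-genus, these are the expansions of \cite{KST} and \cite{GS1}. Define a series $A$ by
$$\Big(\frac wQ\frac{dQ}{dw}\Big)^2=A(Q)=1+a_1Q+a_2Q^2+\ldots\,.$$
Every series with constant term $1$ comes from exactly one genus. For the $\chi_{-y}$-genus, $A$ is a polynomial of degree at most $2$. For the elliptic genus, $A$ has degree at most $4$; this is H\"ohn's differential equation $\eta'^2=\eta^4A(1/\eta)$.

\begin{theorem}\label{t3}
The BPS expansion is finite for all $(S,L,\delta)$ if and only if $A$ is a polynomial. If $\deg A\leq m$ with $m\geq2$, then
$$N^i(S,L,\delta)=0\qquad\text{for } i>(m-1)\,\delta.$$
If $R=\mathbb C$ and $\deg A=m\geq3$, then for every $\delta$ the invariant $N^{(m-1)\delta}$ is a nonzero polynomial in $L^2$, $L\cdot K_S$, $K_S^2$ and $c_2(S)$.
\end{theorem}

In particular, the elliptic genera of all the $\mathcal C^{[n]}$ are determined by those with $n\leq3\delta$. The case $m=2$ is the vanishing conjectured by G\"ottsche and Shende, who proved it for numerically trivial $K_S$ \cite{GS1,GS2}. Our concern is with $m\geq 3$, but the proof is uniform in $m$.

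\subsection{Related work}
Theorem \ref{t1} is proved by combining the universality results of \cite{EGL} with the Abel--Jacobi map. Johnson, Oprea and Pandharipande \cite{JOP} used this combination, with a line bundle of degree $1$ on the curves, to prove the rationality of series of Chern class integrals over relative Hilbert schemes. We then move from the compactified Jacobian to $S^{[g]}$ by a theorem of Markman and Oberdieck \cite{Ma,Ob}.

Three ideas are familiar from gauge theory. Condition \eqref{reg} is a relation of the type satisfied by Nekrasov's $qq$-characters \cite{Nek}. The theta divisor appears as a Seiberg--Witten curve in \cite{HIV}. The truncation of a sum over partitions to a discrete $\beta$-ensemble, used for Theorem \ref{t3}, can be found for instance in \cite{AHKS}.

\section{Cobordism classes of stable pair spaces: Theorem \ref{t1}}

\subsection{Residues}
For a $K$-theory class $V$, set
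$$f(x+V)=f(x)^{\operatorname{rank}V}\exp\Big(\sum_{j\geq1}\eta^{(j-1)}(x)\ch_j(V)\Big).$$
For a vector bundle, this is $\prod_i f(x+v_i)$.

Let $V_0\to V_1$ be a map of vector bundles on a nonsingular projective variety $M$, and let $V=V_0-V_1$. Inside the bundle of lines $\PP(V_0)$, let $X$ be the zero locus of the induced section of $V_1(1)$. If $X$ is empty or nonsingular of the expected dimension, we call $\pi:X\to M$ a {\it projectivization} of $V$. Then $TX=TM+V(1)-\OO$ in $K$-theory. The projective bundle formula gives
\begin{equation}\label{res}
\pi_*\big(\Phi(TX)\cdot c_1(\OO(1))^k\big)=\Phi(TM)\cdot\Res_{x=0}\frac{x^k\,dx}{f(x+V)}\,.
\end{equation}
For $k=0$, the residue is unchanged when $\ch(V)$ is multiplied by $e^\lambda$ with $\lambda\in H^2(M,\mathbb Q)$, since this only shifts $x$ by a nilpotent.

On any surface, $\mathcal C^{[n]}\subset S^{[n]}\times\PP^\delta$ is the zero locus of a section of $L^{[n]}(1)$. Hence
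\begin{equation}\label{taut}
\sum_n\varphi(\mathcal C^{[n]})\,w^n=\Res_{x=0}\frac{\mathsf D_{S,L}\,dx}{f(x)^{\delta+1}}\,,\qquad
\mathsf D_{S,L}=\sum_nw^n\int_{S^{[n]}}\Phi(TS^{[n]})\,f(x+L^{[n]}).
\end{equation}
By \cite[Section 4]{EGL}, $\log\mathsf D_{S,L}$ is a universal linear form in $L^2$, $L\cdot K_S$, $K_S^2$, $c_2(S)$. In particular, $\varphi(\mathsf P_{g,n})$ depends only on $g$ and $n$.

\subsection{The Abel--Jacobi map}
For the rest of Section 1, $S$ is a projective $K3$ surface containing a nonsingular rational curve $C$. Let $\II$ be the universal ideal sheaf on $S^{[g]}\times S$, let $\pi$ be the projection to $S^{[g]}$, and set
$$V_n=\mathbf R\pi_*\big(\II\otimes\OO_C(n-1)\big),\qquad \ch(V_n)=\pi_*\big(\ch(\II)\cdot(C+n\,\pt)\big).$$

\begin{proposition}\label{aj}
For all $g\geq0$ and $n\in\mathbb Z$,
$$\varphi(\mathsf P_{g,n})=\Res_{h=0}\int_{S^{[g]}}\frac{\Phi(TS^{[g]})}{f(h+V_n)}\,dh.$$
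\end{proposition}

\begin{proof}
For $g=0$, both sides equal $\varphi(\PP^{n-1})$, or $0$ if $n\leq0$.

For $g\geq1$, we compute the left side on a $K3$ surface $(S',L)$ which carries a line bundle of degree $1$ on the curves of $|L|$. For $g=1$, take an elliptic surface with a section and integral fibers. For $g\geq2$, take the Picard lattice
$$\begin{pmatrix}2g-2&1\\1&-2k\end{pmatrix},\qquad k\gg0,$$
which occurs by \cite{Mo}. After reflections and a change of sign, the first basis vector $L$ is nef. An integral curve $B$ with $B\cdot L<2g-2$ would span with $L$ a rank $2$ sublattice whose discriminant is bounded in terms of $g$, because $B^2\geq-2$. This is impossible for large $k$. So all curves in $|L|$ are integral.

Let $M$ be the moduli space of stable sheaves on $S'$ with Mukai vector $(0,L,n)$. It is nonsingular and projective of dimension $2g$, and has a universal sheaf $\mathcal F$. The space $\mathsf P_{g,n}$ parameterizes sheaves $F\in M$ with a line in $H^0(F)$, see \cite{KY,PT}. It is therefore a projectivization of
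$$V=\mathbf R\pi_*\mathcal F.$$
By \eqref{res}, we must show that $(M,V)$ and $(S^{[g]},V_n)$ give the same residue.

For $g\geq2$, we use the following result of \cite{Ma} and \cite[Section 2]{Ob}. Consider a fine projective moduli space of stable sheaves $F$ on a $K3$ surface, of dimension $2g>2$, and a $K$-theory class $\alpha$ on the surface. Normalize the Chern character of the universal sheaf by the factor $e^\lambda$ specified there, where $\lambda$ is a rational class of degree $2$ on the moduli space. Then the integral of any polynomial in the Chern characters of the tangent bundle and of $\mathbf R\pi_*(\mathcal F\otimes\alpha)$ depends only on
$$g,\qquad\chi(F\otimes\alpha),\qquad\chi(\alpha,\alpha).$$
These numbers are $(g,n,2)$ both for $(M,\OO_{S'})$ and for $(S^{[g]},\OO_C(n-1))$. The factor $e^\lambda$ does not affect the residue.

For $g=1$, the space $M$ is a $K3$ surface. Since $\Res f^{-n}\eta'=n\Res f^{-n}\eta^2$, the residue for a class $V$ of rank $n$ on a $K3$ surface is
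$$\varphi(S)\Res f^{-n}+\tfrac12\big(c_1(V)^2-2n\ch_2(V)\big)\Res f^{-n}\eta^2.$$
The sheaf $\mathcal F$ induces an isometry of Mukai lattices \cite{Mu}. Hence $\chi(V,V)=2$, which means $c_1(V)^2-2n\ch_2(V)=2n^2-2$. The class $\ch(V_n)=(n,-C,-n)$ gives the same value.
\end{proof}

\subsection{Universality}
For a power series $u(y)$, define classes on $S^{[g]}$ by
$$\mathsf p(u)=\sum_{j\geq0}u^{(j)}(0)\,\pi_*\big(\ch_j(\II)\cdot\pt\big),\qquad
\mathsf c(u)=\sum_{j\geq1}u^{(j)}(0)\,\pi_*\big(\ch_{j+1}(\II)\cdot C\big).$$
In both sums, the $j$th term has complex degree $j$. Set
$$\langle\,\cdot\,\rangle=\frac1{\mathsf H}\sum_gp^g\int_{S^{[g]}}\Phi(TS^{[g]})\,(\,\cdot\,),\qquad
\mu(u)=\langle\mathsf p(u)\rangle,\qquad \mathfrak b(u,v)=-\tfrac12\langle\mathsf c(u)\,\mathsf c(v)\rangle.$$
For dimension reasons, $\mu(y^j)$ and $\mathfrak b(y^j,v)$ vanish to order at least $j/2$ in $p$. We may therefore insert series such as $u(y)=\log f(h+y)$, whose derivatives at $y=0$ are Laurent series in $h$. The constant term only contributes a factor $f(h)$ to $e^{\mathsf p(u)}$ and $e^{\mu(u)}$.

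\begin{lemma}\label{gauss}
We have $\langle e^{\mathsf p(u)+\mathsf c(v)}\rangle=e^{\mu(u)-\mathfrak b(v,v)}$.
\end{lemma}

\begin{proof}
Assume $u(0)=0$. For integers $r,s$, the class $e^{r\mathsf p(u)+s\mathsf c(v)}$ is a product of multiplicative classes of the tautological complexes attached to
$$\alpha=r[\OO_\pt],\qquad\alpha'=s[\OO_C(-1)].$$
By \cite[Section 4]{EGL}, the logarithm of the generating series of its integrals against $\Phi(TS^{[g]})$ is linear in the Chern numbers of $(S,\alpha,\alpha')$. These are linear combinations of
$$c_2(S),\qquad\ch_2(\alpha)=r,\qquad c_1(\alpha')^2=-2s^2.$$
Thus $\log\langle e^{r\mathsf p(u)+s\mathsf c(v)}\rangle$ is a combination of $r$ and $s^2$. It is polynomial in $r,s$ at each order in $p$, and expanding the exponential identifies the two coefficients.
\end{proof}

Write $f=G\,e^{o}$, where
$$G(h)=\sqrt{-f(h)f(-h)}=h+\ldots$$
and $o(h)$ are odd power series. The odd Chern characters of $TS^{[g]}$ vanish. Hence $\mu$ and $\mathfrak b$ depend only on $G$, and $\mu(y^j)=0$ for odd $j$. To find $\mu$ and $\mathfrak b$, we may and will assume $f=G$ in Sections \ref{nest} and \ref{diff}.

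\subsection{Nested Hilbert schemes}\label{nest}
Let $\mathcal R=R[[h,p]]$ and $\kappa=G'/G$. Define
$$\zeta=\mu\big(\log G(h-y)\big),\qquad\omega_v=\mathfrak b\big(\kappa(h-y),v\big).$$

\begin{lemma}\label{loop}
For every $v\in R[[y]]$, the series
$$e^\zeta-pe^{-\zeta}\qquad\text{and}\qquad(e^\zeta+pe^{-\zeta})\,\omega_v-e^\zeta\,v'(h)$$
lie in $\mathcal R$.
\end{lemma}

\begin{proof}
The nonsingular variety $X=S^{[g,g+1]}$ parameterizes ideals $I_+\subset I$ whose quotient is supported at one point of $S$. Let $\mathcal L$ be the line bundle with fiber $I/I_+$. We use two standard descriptions, see \cite[Section 2]{Ne}. Since $K_S$ is trivial, they read:
\begin{itemize}
\item[(a)] $X\to S^{[g]}\times S$ is a projectivization of $\II^\vee$, with $\OO(1)=\mathcal L$,
\item[(b)] $X\to S^{[g+1]}\times S$ is a projectivization of $-\II_+$, with $\OO(1)=\mathcal L^{-1}$.
\end{itemize}
Write $u(\II)=\sum_ju^{(j)}(0)\ch_j(\II)$, and take $u(y)=\log G(h-y)$. By \eqref{res}, the two pushforwards of $\Phi(TX)\,c_1(\mathcal L)^k$ are
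$$\Res_{h=0}h^ke^{-u(\II)}\,dh\qquad\text{and}\qquad\Res_{h=0}h^ke^{u(\II_+)}\,dh,$$
each multiplied by the class $\Phi$ of the tangent bundle of the base. In (b), we substituted $x=-h$ and used that $G$ is odd and $\II_+$ has rank $1$. The K\"unneth decomposition gives
$$\pi_*\big(e^{\pm u(\II)}\Phi(TS)\cdot\pt\big)=e^{\pm\mathsf p(u)},\qquad
\pi_*\big(e^{\pm u(\II)}\Phi(TS)\cdot C\big)=\mp\,e^{\pm\mathsf p(u)}\,\mathsf c\big(\kappa(h-y)\big).$$

First, integrate $\Phi(TX)\,c_1(\mathcal L)^k\cdot\pt$ in both ways and sum with weight $p^{g+1}$. The term $S^{[0]}$, which is missing in (b), has zero residue. By Lemma \ref{gauss},
$$\Res\,h^k\,pe^{-\zeta}=\Res\,h^k\,e^\zeta\qquad\text{for all }k\geq0.$$
This is the first claim.

Next, integrate $\Phi(TX)\,c_1(\mathcal L)^k\,\mathsf c(v)\cdot C$. On $X\times S$, the quotient $\II/\II_+$ is $\mathcal L$ on the graph of $X\to S$. Hence, if $\mathsf c_+$ denotes the class pulled back from $S^{[g+1]}$,
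$$\mathsf c(v)=\mathsf c_+(v)+v'(c_1(\mathcal L))\cdot C.$$
Lemma \ref{gauss} gives $\langle e^{\pm\mathsf p(u)}\mathsf c(v_1)\mathsf c(v_2)\rangle=-2e^{\pm\zeta}\,\mathfrak b(v_1,v_2)$. After dividing by $C^2=-2$, we find
$$\Res\,h^k\,pe^{-\zeta}\omega_v=\Res\,h^k\,e^\zeta\big(v'(h)-\omega_v\big).$$
This is the second claim.
\end{proof}

\subsection{Differential equations}\label{diff}
The following equations are analogues of the Rauch variational formulas.

\begin{proposition}\label{wave}
There is a series $U\in R[[p]]$ such that, for all $u,v\in R[[y]]$,
$$\ddot\mu(u)=-U\mu(u''),\qquad\dot{\mathfrak b}(u,v)=U\mu(u')\,\mu(v')-\dot\mu(u)\,\dot\mu(v).$$
\end{proposition}

\begin{proof}
Set
$$\mathsf T=e^\zeta-pe^{-\zeta},\qquad\Sigma=e^\zeta+pe^{-\zeta},\qquad\Sigma^2=\mathsf T^2+4p.$$
Both $\mathsf T$ and $\Sigma$ are odd in $h$ and congruent to $G$ modulo $p$. By Lemma \ref{loop}, $\mathcal R=R[[\mathsf T,p]]$. So $\mathcal R/(\Sigma^2)$ is free over $R[[p]]$ with basis $1,\mathsf T$.

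For odd $j$, let $\mathcal M_j=\Sigma^{-j}\mathcal R$. Both derivations map $\mathcal M_j$ to $\mathcal M_{j+2}$. Differentiating $\mathsf T$ gives
\begin{equation}\label{basis}
\zeta'=\frac{\mathsf T'}\Sigma\,,\qquad\dot\zeta-\frac12=\frac{\dot{\mathsf T}-\mathsf T/2}\Sigma\,.
\end{equation}
Modulo $(p,\mathsf T^2)$, the numerators are $1$ and $-\mathsf T/2$. Hence the elements \eqref{basis} form a basis of $\mathcal M_1/\mathcal M_{-1}$ over $R[[p]]$. Since $2e^\zeta=\Sigma+\mathsf T$, Lemma \ref{loop} also yields
\begin{equation}\label{om}
\omega_v-\tfrac12v'(h)\in\mathcal M_1.
\end{equation}

Let $\mathcal D$ be the space of $p$-adically convergent sums $\sum_{j\geq1}c_j(p)\,\kappa^{(j)}(h)$. The polar part of such a sum determines the $c_j$. The space $\mathcal D$ contains $\dot\zeta$, $\zeta''$ and $\omega_v$, and is stable under both derivations. Moreover,
\begin{equation}\label{zero}
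\mathcal D\cap\mathcal M_1=0.
\end{equation}
Indeed, the lowest nonzero coefficient in $p$ has a pole of order at least $2$ for an element of $\mathcal D$, and at most $1$ for an element of $\mathcal M_1$.

The series $\Sigma^3\zeta''$ and $\Sigma^3\ddot\zeta$ are odd elements of $\mathcal R$. The first is $-\mathsf T$ modulo $(p,\mathsf T^2)$, so it generates the odd part of $\mathcal R/(\Sigma^2)$. Thus $\ddot\zeta+U\zeta''\in\mathcal M_1$ for some $U\in R[[p]]$. By \eqref{zero},
$$\ddot\zeta=-U\zeta''.$$
Comparing the coefficients of $\kappa^{(j)}$ proves the first equation.

By \eqref{basis}, \eqref{om} and \eqref{zero}, we have $\omega_y=\dot\zeta$. Comparing coefficients, and then using the first equation, we obtain
\begin{equation}\label{by}
\mathfrak b(u',y)=-\dot\mu(u),\qquad\dot{\mathfrak b}(u,y)=U\mu(u').
\end{equation}
For general $v$, choose $\alpha,\gamma\in R[[p]]$ with
$$\omega_v-\tfrac12v'-\alpha\,(\dot\zeta-\tfrac12)-\gamma\,\zeta'\in\mathcal M_{-1}.$$
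Apply the two derivations, and use \eqref{om} for $v'$. The identities
$$(\omega_v)'-\omega_{v'}=\alpha\,\dot\zeta'+\gamma\,\zeta'',\qquad\dot\omega_v=-\alpha U\zeta''+\gamma\,\dot\zeta'$$
then hold modulo $\mathcal M_1$, and hence exactly by \eqref{zero}.

We now compare the coefficients of $\kappa'$. This coefficient is $1$ in $\zeta''$, it is $-\mathfrak b(y,v)$ in $\omega_v$, and it is $0$ in $\dot\zeta'$ and $(\omega_v)'$. With \eqref{by}, we find
$$\gamma=-\dot\mu(v),\qquad\alpha U=U\mu(v').$$
Therefore
$$\dot\omega_v=-U\mu(v')\,\zeta''-\dot\mu(v)\,\dot\zeta'.$$
This is the second equation for $u(y)=\kappa(h-y)$. Comparing the coefficients of $\kappa^{(j)}$ gives it for all $u$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
We return to general $f=Ge^o$, and define
$$W=e^\psi,\qquad\psi=\mu\big(\log f(h+y)\big).$$
The series $W$ has the required form, with $m_j=\mu(y^{2j})/(2j)!$. We have $W=e^\zeta e^{\widetilde o}$, where $\widetilde o=\mu(o(h+y))\in\mathcal R$ is odd in $h$. Thus
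$$W(h)+\frac p{W(-h)}=e^{\widetilde o}\,\mathsf T\in\mathcal R.$$
Suppose two solutions of \eqref{reg} first differ at order $p^k$. Their difference at this order, $f\sum_jc_j\eta^{(2j-1)}$, must be regular at $h=0$. This forces all $c_j=0$, so $W$ is unique.

Proposition \ref{wave}, applied to $u=\log f(h+y)$, gives
$$\ddot\psi=-U\psi'',\qquad\mathfrak b(u,u)=-\mathsf E.$$
Since $f(h+V_n)=e^{n\mathsf p(u)+\mathsf c(u)}$, Proposition \ref{aj} and Lemma \ref{gauss} yield
\begin{equation}\label{fixn}
\sum_g\varphi(\mathsf P_{g,n})\,p^g=\mathsf H\cdot\Res_{h=0}\,W^{-n}e^{\mathsf E}\,dh.
\end{equation}
The substitution $w=W(h)$ identifies $R((w))[[p]]$ with $R((h))[[p]]$, and $\Res W^j\psi'\,dh=\delta_{j,0}$. The residue in \eqref{fixn} is therefore the coefficient of $w^n$ in $e^{\mathsf E}/\psi'$. \qed

\subsection{Example}\label{ex}
Let $f=h+f_2h^2+f_3h^3+\ldots$, so that $\varphi(S)=24(2f_3-f_2^2)$. Solving \eqref{reg} to second order gives $U=p+\frac12\varphi(S)p^2+\ldots$ and
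\begin{align*}
\psi&=\log f-p\,\eta'+p^2\big(\tfrac14\eta'''-\tfrac18\varphi(S)\,\eta'\big)+\ldots,\\
\mathsf E&=-p\,\eta^2+p^2\big(\tfrac12\eta'^2+\eta\eta''-\tfrac14\varphi(S)\,\eta^2\big)+\ldots.
\end{align*}
For $(g,n)=(2,-1)$, formula \eqref{fixn} returns $6f_2^2-3f_3$. This is the genus of $\mathsf P_{2,-1}=\PP^2$, as it must be.

\section{The theta divisor: Theorem \ref{t2}}

\subsection{Overview}
The formula of \cite{DMVV}, proven in \cite{BL}, states that
$$\mathsf H(p)=\prod_{k\geq1,\ n\geq0,\ l\in\mathbb Z}(1-t^kq^ne^{lz})^{-C(kn,l)}=\frac{p\,\Delta(q)}{\chi_{10}}\,.$$
The parameter $c$ plays no role here, since $c_1(S^{[g]})=0$. It remains to show that $W$ equals
$$\widetilde W=e^{ch}\vartheta(z)\,\mathsf v(h).$$
We check that $\widetilde W$ has the same symmetry as $W$ and satisfies \eqref{reg}.

\subsection{Symmetry}
Let $\mathcal A$ be the ring of elliptic functions of $h$ with poles only at $0$ and $-z$. The reflection $\iota:h\mapsto-z-h$ acts on $\mathcal A$. The function $\eta\in\mathcal A$ is invariant and has simple poles. Its odd derivatives are anti-invariant. Hence
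\begin{equation}\label{sym}
W/f\in1+p\mathcal A[[p]],\qquad\iota(W/f)=(W/f)^{-1}.
\end{equation}
The ratio $J=\widetilde W/f$ is the unique solution $J=1+O(t)$ of
$$\sum_j(-1)^jt^{j(j-1)/2}\,\theta_j\,J^j=0,\qquad\theta_j=\frac{\vartheta(h+jz)\,\vartheta(h)^{j-1}}{\vartheta(h+z)^j}\,.$$
We have $\theta_j\in\mathcal A$, $\theta_0=\theta_1=1$ and $\iota\theta_j=\theta_{1-j}$. Replacing $j$ by $1-j$ shows that $\widetilde W$ also satisfies \eqref{sym}.

\subsection{Regularity}
With $\bar v=t/v$, the theta function becomes an element of $\mathbb C[[h,v,\bar v]]$,
$$\Theta=\vartheta(h)+\sum_{j\geq1}(-1)^j(v\bar v)^{j(j-1)/2}\big(v^j\vartheta(h+jz)+\bar v^j\vartheta(h-jz)\big).$$
It changes sign under $(h,v,\bar v)\mapsto(-h,\bar v,v)$. Consider
$$\mathcal B=\mathbb C[[h,v,\bar v]]/(\Theta)$$
as an algebra over $\mathbb C[[h,t]]$, with $t=v\bar v$. Modulo $(h,t)$, we have $\Theta=\vartheta(z)(\bar v-v)$. So $\mathcal B$ is generated as a module by $1$ and $v$, and $v$ satisfies a monic quadratic equation over $\mathbb C[[h,t]]$.

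The two substitutions
$$(v,\bar v)=\Big(\mathsf v(h),\ \frac t{\mathsf v(h)}\Big),\qquad(v,\bar v)=\Big(\frac t{\mathsf v(-h)},\ \mathsf v(-h)\Big)$$
converge coefficientwise, since all four entries lie in $h\,\mathbb C[[h]]+t\,\mathbb C((h))[[t]]$. Both annihilate $\Theta$, and so define homomorphisms from $\mathcal B$ to the domain $\mathbb C((h))[[t]]$. Thus $\mathsf v(h)$ and $t/\mathsf v(-h)$ are the two distinct roots of the quadratic, and their sum lies in $\mathbb C[[h,t]]$. Consequently
$$\widetilde W(h)+\frac p{\widetilde W(-h)}=e^{ch}\vartheta(z)\Big(\mathsf v(h)+\frac t{\mathsf v(-h)}\Big)$$
has no pole at $h=0$.

\subsection{Proof of Theorem \ref{t2}}
Suppose $W-\widetilde W=p^kfe+O(p^{k+1})$ with $k\geq1$. By \eqref{sym}, $e\in\mathcal A$ and $\iota e=-e$. By \eqref{reg}, $fe$ is regular at $0$. Hence $e$ has at most simple poles at $0$ and $-z$, so it is a linear combination of $1$ and $\eta$. Both are invariant under $\iota$, and therefore $e=0$. By induction on $k$, we conclude $W=\widetilde W$. \qed

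\section{BPS expansions on arbitrary surfaces: Theorem \ref{t3}}

\subsection{Strategy}
From now on,
$$w=f(h),\qquad D=w\frac d{dw}\,.$$
By \eqref{res}, $\varphi(\PP^{n-1})=\Res f^{-n}dh$. Hence $Q=Dh=1/\eta$. We set
$$\rho=\frac{dQ}{dh}=\frac{DQ}Q\,,\qquad\rho^2=A(Q).$$
The vanishing in Theorem \ref{t3} is a consequence of the following result.

\begin{proposition}\label{deg}
Let $\deg A\leq m$ with $m\geq2$. For all pairs $(S,L)$,
$$\mathsf D_{S,L}=(Q/w)^{1-g}\exp\Big(\sum_{d\geq1}x^dB_d\Big),$$
where $B_d$ is a polynomial in $Q$ of degree at most $(m-1)d$.
\end{proposition}

By universality, it suffices to treat toric pairs, whose Chern numbers span $\mathbb Q^4$. We localize to $\mathbb C^2$. For a dense set of equivariant parameters, the local series will be expressed through a single series $\Psi$, whose derivatives we can estimate.

We may take $R=\mathbb Q[a_1,\ldots,a_m]$. Then $A$ is not a square, and we have a subring
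$$\mathcal E=R[Q^{\pm1}]\oplus\rho\,R[Q^{\pm1}]\subset R((w)).$$
It is stable under $d/dh$ and $D$. The involution $\iota:\rho\mapsto-\rho$ anticommutes with both. Filter $\mathcal E$ by $\deg Q=1$ and $\deg\rho=m/2$, and let
$$\nu=\frac m2-1\geq0.$$
The operator $d/dh$ raises degrees by at most $\nu$, and $D=Q\,d/dh$ by at most $\nu+1$.

\subsection{Special weights}
Let a torus act on $\mathbb C^2$ with tangent weights $t_1=e^{\epsilon_1}$ and $t_2=e^{\epsilon_2}$. At the fixed point of the Hilbert scheme indexed by a partition $\lambda$, the tautological and tangent bundles have characters
$$V_\lambda=\sum_{i\geq1}\sum_{j=0}^{\lambda_i-1}t_1^{1-i}t_2^{-j},\qquad
T_\lambda=V_\lambda+t_1t_2V_\lambda^\vee-(1-t_1)(1-t_2)V_\lambda V_\lambda^\vee.$$
The local form of $\mathsf D_{S,L}$ is
$$\mathsf Z(x,\epsilon_1,\epsilon_2)=\sum_\lambda w^{|\lambda|}\,\frac{\prod_{v\in V_\lambda}f(x+v)}{\prod_{v\in T_\lambda}f(v)}\,,$$
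where the products run over additive weights. It is symmetric in $\epsilon_1,\epsilon_2$.

For integers $N,b\geq1$, we specialize to
\begin{equation}\label{spec}
\epsilon_1=-b\epsilon,\qquad\epsilon_2=\epsilon,\qquad x=N\epsilon_1.
\end{equation}
No tangent weight vanishes, since $\epsilon_1/\epsilon_2<0$. The numerator vanishes exactly when $\lambda$ has more than $N$ parts. For the other partitions, set
$$l_i=\lambda_i+b(N-i),\qquad l_i^0=b(N-i).$$
Substitute $t_1^{N-1}V_\lambda=\sum_i(t_2^{-l_i^0}-t_2^{-l_i})/(1-t_2^{-1})$ into $T_\lambda$. We obtain
$$T_\lambda-t_1^NV_\lambda=\Xi(l)-\Xi(l^0),\qquad
\Xi(l)=\sum_i\sum_{k=1}^{l_i}t_2^k-\sum_{i\neq j}\sum_{a=0}^{b-1}t_2^{\,l_i-l_j-a}.$$
The contribution of $\lambda$ is therefore $\Omega(l)/\Omega(l^0)$, where
$$\Omega(l)=\Pi(l_1\epsilon,\ldots,l_N\epsilon)\prod_i\frac{w^{l_i}}{f(\epsilon)f(2\epsilon)\cdots f(l_i\epsilon)}\,,\qquad
\Pi(\xi)=\prod_{i\neq j}\prod_{a=0}^{b-1}f(\xi_i-\xi_j-a\epsilon).$$
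The function $\Omega$ is symmetric, and vanishes if $|l_i-l_j|<b$ for some $i\neq j$. We may thus sum over all $l\in\mathbb Z_{\geq0}^N$ and divide by $N!$. Let
$$\Psi(w)=\sum_{l\geq0}\frac{w^l}{f(\epsilon)f(2\epsilon)\cdots f(l\epsilon)}\,.$$
With $D_i=w_i\,\partial/\partial w_i$, we have shown
\begin{equation}\label{mm}
\mathsf Z=\frac1{N!\,\Omega(l^0)}\ \Pi(\epsilon D_1,\ldots,\epsilon D_N)\prod_i\Psi(w_i)\,\Big|_{w_1=\cdots=w_N=w}\,.
\end{equation}

\subsection{Cumulants}
The series $\Psi$ satisfies $f(\epsilon D)\Psi=w\Psi$. For $Y=\epsilon D\log\Psi$, this reads
$$f(\epsilon D+Y)\cdot1=w.$$
At order $w^n$, the $n$th coefficient of $Y$ appears multiplied by the unit $f(n\epsilon)/n\epsilon$, and all other terms involve lower coefficients. Hence $Y\in wR[[\epsilon,w]]$, and $Y=h$ modulo $\epsilon$.

For $u\in R[[\xi,\epsilon]]$, define $\EE\,u=\Psi^{-1}u(\epsilon D)\Psi$. Since $\EE\,e^{s\xi}=\Psi(e^{s\epsilon}w)/\Psi(w)$, the cumulants of $\xi-h$ are
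\begin{equation}\label{cum}
k_1=Y-h,\qquad k_2=\epsilon Q+\epsilon Dk_1,\qquad k_{r+1}=\epsilon Dk_r\quad(r\geq2).
\end{equation}
In other words,
\begin{equation}\label{mom}
\EE\,u=\sum_{j\geq0}u^{(j)}(h)\,\frac{\mathsf m_j}{j!}\,,\qquad\sum_j\mathsf m_j\frac{s^j}{j!}=\exp\sum_{r\geq1}k_r\frac{s^r}{r!}\,.
\end{equation}
The moment $\mathsf m_j$ vanishes to order at least $j/2$ in $\epsilon$. So \eqref{mom} also defines $\EE\,u$ for Laurent series $u$.

We say that $\sum_ec_e\epsilon^e\in\mathcal E[[\epsilon]]$ has {\it weight} $r$ if
$$\deg c_e\leq(m-1)e-r\nu\qquad\text{for all }e.$$
Weights add under products, and weight $r$ implies all smaller weights. Since $m-1=2\nu+1$, the operator $\epsilon D$ raises the weight by $1$. Also, $\epsilon Q$ has weight $2$ and $\epsilon$ has weight $1$.

\begin{lemma}\label{wt}
The cumulant $k_r$ lies in $\mathcal E[[\epsilon]]$ and has weight $r$. For $r\geq2$, we have $\iota k_r=(-1)^rk_r$.
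\end{lemma}

\begin{proof}
Expand
$$F(s)=\frac{f(h+s)}{f(h)}=\exp\Big(\sum_{j\geq1}\eta^{(j-1)}\frac{s^j}{j!}\Big)=\sum_jF_js^j\ \in\ \mathcal E[[s]].$$
We have $F_1=1/Q$ and $(j+1)F_{j+1}=F_j'+F_j/Q$. Hence $\deg(QF_j)\leq(j-1)\nu$ for $j\geq1$. The equation $\EE f=w$ becomes
\begin{equation}\label{fix}
k_1=-\sum_{j\geq2}QF_j\,\mathsf m_j.
\end{equation}
By \eqref{cum}, the coefficient of $\epsilon^e$ on the right depends only on $k_1$ modulo $\epsilon^e$. So \eqref{fix} has a unique solution divisible by $\epsilon$, obtained by iteration from $k_1=0$. If $k_1$ has weight $1$, then $k_r$ has weight $r$, $\mathsf m_j$ has weight $j$, and the right side of \eqref{fix} has weight $1$. This proves the first claim.

Applying $u(\epsilon D)$ to $f(\epsilon D)\Psi=w\Psi$ gives
$$\EE(uf)=w\,\EE\,u(\xi+\epsilon).$$
Both sides have the form $\sum_jc_ju^{(j)}(h)$, and they agree for all polynomials $u$. Their coefficients $c_j$ therefore agree, and we may take $u=1/f$:
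$$\EE\,F(\xi-h+\epsilon)^{-1}=1.$$
This is an identity in $\mathcal E[[\epsilon]]$ between the $F_j$ and the $k_r$. We apply $\iota$ and use $\iota F(s)=F(-s)^{-1}$. The result says that
$$\widetilde k_1=-\iota k_1-\epsilon,\qquad\widetilde k_r=(-1)^r\iota k_r\quad(r\geq2)$$
satisfy \eqref{fix}. They also satisfy the last two relations of \eqref{cum}, because $\iota D=-D\iota$. By uniqueness, $\widetilde k_r=k_r$.
\end{proof}

At first order, \eqref{fix} gives $k_1=\frac\epsilon2(\rho-1)+O(\epsilon^2)$. Since $\rho-1=D\log(Q/w)$,
\begin{equation}\label{psi0}
\text{the coefficient of }\epsilon^0\text{ in }\log\Psi\text{ is }\ \tfrac12\log(Q/w).
\end{equation}

\begin{lemma}\label{special}
Let $M=bN(N-1)/2$. Under the specialization \eqref{spec},
$$\log\mathsf Z=N\log\Psi+M\log(Q/w)+\sum_{d\geq1}\epsilon^de_d,$$
where $e_d\in R[Q]$ has degree at most $(m-1)d$.
\end{lemma}

\begin{proof}
By \eqref{mm}, we have $\mathsf Z/\Psi^N=\EE\,\Pi/(N!\,\Omega(l^0))$, where $\EE$ is applied in each variable. The denominator is $(\epsilon w)^M$ times a unit of $R[[\epsilon]]$.

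The series $\Pi$ vanishes to order $2M$ in $(\xi,\epsilon)$. It is invariant under $\xi\mapsto-\xi$ and under simultaneous translation of the $\xi_i$. Translation removes the first cumulants. Hence $\EE\,\Pi$ is an $R$-linear combination of terms
$$\epsilon^ak_{r_1}\cdots k_{r_s},\qquad r_i\geq2,\qquad\sum r_i\ \text{even},\qquad a+\sum r_i\geq2M.$$
By Lemma \ref{wt}, each term is $\iota$-invariant of weight $2M$. Its order in $\epsilon$ is at least
$$a+\sum(r_i-1)\geq M,$$
with equality only if $a=0$, $s=M$ and all $r_i=2$. The coefficient of $\epsilon^M$ is thus $Q^M$ times the expectation of
$$\prod_{i\neq j}(\xi_i-\xi_j)^b=\pm\prod_{i<j}(\xi_i-\xi_j)^{2b}$$
for independent standard Gaussian variables, which is a nonzero rational number. The coefficient of $\epsilon^{M+d}$ lies in $R[Q^{\pm1}]$ and has degree at most
$$(m-1)(M+d)-2M\nu=M+(m-1)d.$$

The ratio $\mathsf Z/\Psi^N$ is a power series in $w$ with constant term $1$. Therefore
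$$\mathsf Z/\Psi^N=(Q/w)^M\Big(1+\sum_{d\geq1}\epsilon^d\,\widetilde e_d\Big),$$
where $\widetilde e_d\in R[Q^{\pm1}]\cap R[[w]]=R[Q]$ has degree at most $(m-1)d$. Taking logarithms preserves the bound.
\end{proof}

\subsection{Proof of Proposition \ref{deg}}
Let $H_d$ be the part of $\log\mathsf Z$ which is homogeneous of degree $d$ in $(x,\epsilon_1,\epsilon_2)$. It is a power series in $Q$ whose coefficients are rational functions. The lines \eqref{spec} are Zariski dense, and on them
$$N=x/\epsilon_1,\qquad b=-\epsilon_1/\epsilon_2.$$
Lemma \ref{special} and \eqref{psi0} give
$$H_0=\frac{x(\epsilon_1+\epsilon_2-x)}{2\epsilon_1\epsilon_2}\,\log(Q/w).$$

Let $d\geq1$ and $i>(m-1)d$. In Lemma \ref{special}, only $N\log\Psi$ contributes to the coefficient of $Q^i\epsilon^d$. The coefficient of $Q^i$ in $H_d$ therefore equals
$$s\cdot x\,\epsilon_2^d/\epsilon_1$$
for a constant $s\in R$. Since $H_d$ is symmetric in $\epsilon_1,\epsilon_2$, we must have $s=0$. Hence $H_d$ is a polynomial in $Q$ of degree at most $(m-1)d$.

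For a toric pair $(S,L)$, localization expresses the equivariant lift of $\log\mathsf D_{S,L}$ as
$$\sum_{o}\log\mathsf Z(x+\ell^o,\epsilon_1^o,\epsilon_2^o).$$
Here $o$ runs over the fixed points of $S$, the $\epsilon_i^o$ are the tangent weights, and $\ell^o$ is the weight of $L$. Take the part of degree $d$ of this sum, and set the torus parameters to zero. For $d\geq1$, we obtain the bound on $B_d$. For $d=0$, we obtain
$$-\tfrac12L\cdot(K_S+L)\,\log(Q/w)=(1-g)\log(Q/w).$$
The proof is complete. \qed

\subsection{Proof of Theorem \ref{t3}}
If $\deg A\leq m$, then \eqref{taut} and Proposition \ref{deg} give
\begin{equation}\label{N}
\sum_iN^iQ^i=\operatorname{Coeff}_{x^\delta}\Big(\frac x{f(x)}\Big)^{\delta+1}\exp\Big(\sum_{d\geq1}x^dB_d\Big).
\end{equation}
The right side has degree at most $(m-1)\delta$ in $Q$.

For the converse, let $\varphi$ be arbitrary. For any Laurent series $e(h)$,
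\begin{equation}\label{lag}
\sum_nw^n\,n^j\Res f^{-n}e\,dh=D^j(Qe).
\end{equation}
Consider an elliptic pencil on a $K3$ surface $S$, so $g=\delta=1$. By \eqref{fixn} and Section \ref{ex},
$$\sum_n\varphi(\mathsf P_{1,n})\,w^n=\varphi(S)\,Q-\eta+D^2\eta.$$
Differentiating $(D\eta)^2=\eta^2A(1/\eta)$ with respect to $\eta$ computes $2D^2\eta$. We find
\begin{equation}\label{pencil}
\sum_iN^iQ^i=\frac{a_1}2+\varphi(S)\,Q-\sum_{i\geq2}\frac{i-1}2\,a_{i+1}Q^i.
\end{equation}
This is finite only if $A$ is a polynomial.

Finally, let $R=\mathbb C$ and $\deg A=m\geq3$. The coefficient $\beta_d$ of $Q^{(m-1)d}$ in $B_d$ is a linear form in the four Chern numbers. By \eqref{N},
$$\sum_\delta N^{(m-1)\delta}(S,L,\delta)\,x^\delta=\exp\Big(\sum_{d\geq1}\beta_d\,x^d\Big).$$
By \eqref{pencil}, $\beta_1\neq0$. The polynomial $N^{(m-1)\delta}$ has leading form $\beta_1^\delta/\delta!$, and so is nonzero. \qed

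\subsection{Example}
For the elliptic genus with $a_4\neq0$, the bound $3\delta$ is attained by the complete linear systems on $K3$ surfaces, where $\delta=g$. Indeed, when $m=4$, all derivatives of $\eta$ are polynomials in $\eta=1/Q$ and $\eta'=-\rho/Q^2$, so they have degree at most $0$. The coefficient of $p^g$ in $\mathsf H\,(W/f)^{-n}e^{\mathsf E}$ is a polynomial in $n$ and these derivatives, with leading term $n^g\eta'^g/g!$ in $n$. By \eqref{fixn} and \eqref{lag}, only
$$\frac1{g!}\,D^g\big(Q\,\eta'^g\big)$$
contributes to $Q^{2g+1}$. To leading order, $\eta'=-\sqrt{a_4}$ and $D=\sqrt{a_4}\,Q^3\,d/dQ$. Therefore
$$N^{3g}=\binom{2g}g\Big(-\frac{a_4}2\Big)^g.$$

\end{document}
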